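\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Free product von Neumann algebras associated to bimodule categories, and the classification of subfactors in Guionnet, Jones, Shlyakhtenko towers}
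\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Guionnet--Jones--Shlyakhtenko (GJS) construction turns a subfactor planar algebra into a Jones tower, whose factors are now known to be $L(\F_\infty)$. We determine the inclusions. In finite or infinite depth, every subfactor obtained from the tower by composition, reduction, passage to intermediate subfactors and amplification is isomorphic to the GJS subfactor of its own planar algebra. The standard invariant is therefore a complete invariant for these subfactors. The inclusions $L(\Lambda)\subset L(\F_n)$, with $\Lambda$ of finite index, belong to the same class.
\end{abstract}

\section{Introduction}

A finite index subfactor \cite{Jon83} has a standard invariant, which in the extremal case is a subfactor planar algebra \cite{Jon99}. Popa proved that it is a complete invariant for strongly amenable hyperfinite subfactors \cite{Pop94}. He also used amalgamated free products to show that every standard invariant comes from a subfactor \cite{Pop93,Pop95}. The factors can be chosen to be free group factors, by R\u{a}dulescu \cite{Rad94} in finite depth and by Popa and Shlyakhtenko \cite{PS03} in general.

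Guionnet, Jones and Shlyakhtenko \cite{GJS10} attached to each subfactor planar algebra $\cP$ with loop parameter $\delta>1$ a canonical Jones tower $A_0\subset A_1\subset\cdots$ with planar algebra $\cP$. We call $A_0\subset A_1$ the \emph{GJS subfactor} of $\cP$. By convention, the GJS subfactor of index $1$ is $L(\F_\infty)\subset L(\F_\infty)$. In finite depth the $A_k$ are interpolated free group factors \cite{GJS11,KS09}. Hartglass \cite{Har13} proved that in infinite depth $A_k\cong L(\F_\infty)$; see \cite{BHP12} for the analogue for tensor categories. Since the interpolated free group factors have now been shown to be isomorphic \cite{OAI26,Shl26}, we have $A_k\cong L(\F_\infty)$ for every $\cP$.

These results identify one factor at a time. They do not say whether two inclusions which occur in GJS towers and have the same standard invariant are isomorphic. We show that they are.

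\begin{thm*}
Let $\cP$ be any subfactor planar algebra with $\delta>1$. Let $i\le j$, let $p\in A_i'\cap A_j$ be a nonzero projection, and let $N,M$ be factors with
$$A_ip\subset N\subset M\subset pA_jp.$$
Then $N\cong M\cong L(\F_\infty)$, and the inclusion $N\subset M$, as well as each of its amplifications, is isomorphic to the GJS subfactor of the planar algebra of $N\subset M$.
\end{thm*}

The main theorem of \cite{Har13} is the case where $\cP$ has infinite depth and $N=M=A_k$. We also obtain the following.

\begin{cor*}
\begin{enumerate}
\item Two inclusions as in the theorem, possibly from different towers, are isomorphic if and only if their planar algebras are isomorphic. Each has relative fundamental group $\mathbb{R}_{>0}$.
\item Let $P\subset B$ be an extremal subfactor of finite index greater than $1$. Let $Q$ be $L(\Z)$, or a $II_1$ factor with $Q*L(\F_\infty)\cong L(\F_\infty)$, such as the hyperfinite one. The relative commutants of a tunnel for $P\subset B$ in Popa's amalgamated free product $B*_P(P\otimes Q)$ form a GJS tower, which does not depend on $Q$.
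\item If $2\le n\le\infty$ and $\Lambda<\F_n$ has finite index, then $L(\Lambda)\subset L(\F_n)$ is a GJS subfactor.
\end{enumerate}
\end{cor*}

Some restriction on the inclusions is necessary, because in infinite depth the standard invariant does not classify all inclusions of $L(\F_\infty)$ in itself. We have not been able to decide whether it does so in finite depth; see Remark \ref{rem:open}.

\subsection{Outline of the proof}

\paragraph{The GJS construction:} An element of $\cP^+_{n+k}$ is drawn as a box with $k$ strings on each side and $2n$ on top, the top corners being unshaded. The product $\wedge_k$ on $Gr_k(\cP)=\bigoplus_{n\ge0}\cP^+_{n+k}$ places two boxes side by side and joins the $k$ strings between them. The involution is reflection. The trace joins the left strings to the right strings below the box, sums over all Temperley--Lieb pairings of the top strings, and multiplies by $\delta^{-k}$. The factor $A_k$ is the tracial completion of $Gr_k(\cP)$, and it is included in $A_{k+1}$ by adding a string at the bottom.

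\paragraph{One algebra for the whole tower:} We realize $\cP$ by an auxiliary tunnel $B=B_0\supset B_{-1}\supset\cdots$ and write $A_k=B_{-k}'\cap\cM$ for a single algebra $\cM\supset B$. An isomorphism which fixes $B$ then carries the whole tower along. We show that $\cM$ is isomorphic over $B$ to a semicircular algebra $\cF(B,\cC)$ which depends only on the category $\cC$ of $B$-bimodules generated by the tunnel. This step uses the isomorphism of the free group factors.

\paragraph{Passing to other inclusions:} Another inclusion in the tower corresponds to replacing $B$ by a subfactor and $\cC$ by a subcategory. We prove that the algebras $\cF(B,\cC)$ are preserved by both operations. The second statement is an analogue of the Nielsen--Schreier theorem. Both follow from the fact that $\cF(B,\cC)$ freely absorbs increasing unions of finite extensions of $B$ in $\cC$. This is a relative version of Dykema's theorem \cite{Dyk93} that $L(\F_\infty)$ freely absorbs hyperfinite algebras.

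\paragraph{Organization:} Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:cat} studies $\cF(B,\cC)$, and Section \ref{sec:GJS} applies the results to GJS towers.

\section{Preliminaries}\label{sec:prelim}

\begin{nota}
Von Neumann algebras have separable predual and a fixed faithful normal tracial state $\tau$. Inclusions are unital, and embeddings and conditional expectations preserve traces. We write $\cL=L(\F_\infty)$, and $R$ is the hyperfinite $II_1$ factor. A \emph{$B$-algebra} is an algebra containing $B$, and $\cong_B$ denotes an isomorphism which fixes $B$ pointwise.

Bimodules are separable Hilbert bimodules. We write $V\preceq W$ if $V$ embeds in $W^{\oplus\infty}$. This holds as soon as the ranges of the bounded bimodule maps $W\to V$ span a dense subspace. We write $V\sim W$ if $V\preceq W\preceq V$, or equivalently $V^{\oplus\infty}\cong W^{\oplus\infty}$. A bimodule is \emph{factorial} if its endomorphism algebra is a factor. Two factorial bimodules with a nonzero intertwiner satisfy $V\sim W$. For $P\subset M$ and a $P$-bimodule $H$, put $\Ind_P^MH=L^2M\otimes_PH\otimes_PL^2M$.
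\end{nota}

An $M$-bimodule $H$ is \emph{symmetric} if it carries an antiunitary involution $J$ with $J(a\xi b)=b^*(J\xi)a^*$. Shlyakhtenko's $M$-valued semicircular algebra $\Phi(M,H)$ acts on the Fock space $\bigoplus_{n\ge0}H^{\otimes_Mn}$. It is generated by $M$ and the operators $s(\xi)=\ell(\xi)+\ell(J\xi)^*$, where $\xi$ is left and right bounded and $\ell(\xi)$ is the creation operator. It is tracial, and its $L^2$-space is the Fock space. See \cite{Shl99}, and \cite[Section 3]{KV19} for this formulation.

For any $M$-bimodule $H$, set
$$\Psi(M,H)=\Phi\big(M,(H\oplus\overline H)^{\oplus\infty}\big),$$
where $J$ is the flip. If $H\sim K$, then $\Psi(M,H)\cong_M\Psi(M,K)$.

\begin{rem}\label{rem:Psi}
We use the following standard properties of semicircular algebras \cite{Shl99}.
\begin{itemize}
\item[(1)] $\Psi(M,\bigoplus_iH_i)$ is the free product over $M$ of the $\Psi(M,H_i)$, and $\Psi(M,L^2M)=M\otimes\cL$.
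\item[(2)] If $P\subset M$, then $M*_P\Psi(P,H)=\Psi(M,\Ind_P^MH)$.
\item[(3)] If $M$ is a factor and $p\in M$ is a nonzero projection, then $p\Psi(M,H)p=\Psi(pMp,pHp)$.
\end{itemize}
\end{rem}

\begin{rem}\label{rem:Dyk}
We also need these computations of Dykema \cite{Dyk93}.
\begin{itemize}
\item[(1)] If $Q$ is hyperfinite, then $Q*\cL\cong\cL$.
\item[(2)] For any faithful trace on $\C^2$, the algebra $\C^2*L(\Z)$ is an interpolated free group factor, and so is $\C^2*M_n(\C)$ for large $n$.
\item[(3)] If $e\in M_n(\C)$ is a minimal projection, then for all algebras $S$ and $Q$,
$$e\big(S*(M_n(\C)\otimes Q)\big)e\cong e\big(S*M_n(\C)\big)e*Q.$$
\end{itemize}
\end{rem}

The next theorem combines OpenAI's isomorphism $L(\F_2)\cong L(\F_3)$ with the dichotomy of \cite{Dyk94,Rad94}. A second proof of the isomorphism is in \cite{Shl26}.

\begin{thm}[\cite{OAI26}]\label{thm:OAI}
$L(\F_t)\cong\cL$ for all $1<t\le\infty$.
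\end{thm}

\begin{lem}[{\cite[Proposition 1.1]{Shl26}}]\label{lem:AAP}
Let $B\subset N\subset M$. Suppose that for every finite set $F\subset N$, every $z\in M$ and every $\varepsilon>0$ there is an automorphism $\theta$ of $M$ which fixes $B$ pointwise, satisfies $\|\theta(x)-x\|_2<\varepsilon$ on $F$, and satisfies $\|z-\theta(y)\|_2<\varepsilon$ for some $y\in N$. Then $N\cong_BM$.
\end{lem}

Finally, extremality of a finite index subfactor passes to composites in a tunnel and to reductions by projections in the relative commutant \cite[Section 1.2]{Pop94}. It also passes to intermediate inclusions. Indeed, it says that the index equals the minimal index, which is never larger, and both indices are multiplicative \cite{KL92}.

\section{A von Neumann algebra associated to a category of bimodules}\label{sec:cat}

Throughout this section $B$ is a $II_1$ factor.

\begin{defn}
A \emph{category over $B$} is a class $\cC$ of finite index $B$-bimodules which contains $L^2B$, has countably many irreducibles up to isomorphism, and is closed under isomorphism, finite direct sums, subbimodules, conjugates and $\otimes_B$. Let $H_\cC$ be the direct sum of its irreducibles, and put
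$$\cF(B,\cC)=\Psi(B,H_\cC).$$
A $B$-algebra $D$ is \emph{approximately $\cC$-finite} if it is generated by an increasing sequence of $B$-subalgebras $D_n$ with $L^2D_n\in\cC$. A $B$-algebra $T$ is \emph{stable} if $T\cong_BT*_B(B\otimes\cL)$.
\end{defn}

By Remark \ref{rem:Psi}(1), $\cF(B,\cC)$ is stable and is isomorphic to its own infinite free power over $B$.

Write a finite index $B$-bimodule as $X=p(L^2B)^{\oplus n}$, with left action $\pi:B\to pM_n(B)p$. If $T$ is a $B$-algebra, then $X\otimes_BL^2T=p(L^2T)^{\oplus n}$. An embedding $X\to L^2T$ is given by a row $\xi=\xi p$ with entries in $L^2T$ and with $b\xi=\xi\pi(b)$ for $b\in B$. We call any row satisfying these relations an \emph{$X$-row}. Since $\xi\xi^*$ commutes with $B$, cutting by its spectral projections approximates $\xi$ by $X$-rows with entries in $T$.

If $\cD$ is a category over $B$ and $V$ is a $B$-bimodule, let $V_\cD$ be the closed span of the subbimodules of $V$ which lie in $\cD$. Let $T_\cD$ be the von Neumann algebra generated by $B$ and the entries of all $X$-rows over $T$ with $X\in\cD$. As $\cD$ is closed under tensor products and conjugates, $L^2(T_\cD)=(L^2T)_\cD$.

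\begin{thm}\label{thm:F}
Let $\cC$ be a category over $B$ and let $\cF=\cF(B,\cC)$.
\begin{itemize}
\item[(1)] If $D$ is approximately $\cC$-finite, then $D*_B\cF\cong_B\cF$.
\item[(2)] If $r\in B'\cap\cF$ is a nonzero projection, then $r\cF r\cong_B\cF$, where $B$ is identified with $Br$.
\item[(3)] Let $P\subset B$ be a finite index subfactor with $L^2B\otimes_PL^2B\in\cC$. The $P$-subbimodules of objects of $\cC$ form a category $\cC_P$ over $P$, and $\cF\cong_P\cF(P,\cC_P)$.
\item[(4)] If $\cD\subset\cC$ is a category over $B$, then $\cF_\cD\cong_B\cF(B,\cD)$.
\end{itemize}
\end{thm}

The proof takes five lemmas. It does not use Theorem \ref{thm:OAI}.

\begin{lem}\label{lem:stable}
Let $T$ be a stable $B$-algebra, let $N=B'\cap T$, and let $\cC_T$ be the category generated by the finite index subbimodules of $L^2T$.
\begin{itemize}
\item[(1)] $N$ is a $II_1$ factor and $N'\cap T=B$.
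\item[(2)] If $D$ is a $II_1$ factor and $Y$ is an irreducible finite index $D$--$B$ bimodule, then $Y\otimes_BL^2T$ is a factorial $D$--$T$ bimodule.
\item[(3)] If $0\ne H\preceq H_{\cC_T}$, then $H\otimes_BL^2T\sim L^2T$ as $B$--$T$ bimodules, and $T\cong_BT*_B\Psi(B,H)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $T=T_0*_B(B\otimes\cL)$. The decomposition into reduced words shows that $L^2T\ominus L^2(B\otimes\cL)$ is a multiple of the coarse $\cL$-bimodule, so it has no nonzero $\cL$-central vector. Hence $\cL'\cap T=B$. Since $\cL\subset N$, we get $N'\cap T=B$ and $Z(N)\subset B\cap B'=\C$.

(2) Write $Y=p(L^2B)^{\oplus n}$ with left action $\pi$. The endomorphism algebra of $Y\otimes_BL^2T$ is $\pi(D)'\cap pM_n(T)p$, which contains $Np$. By (1), its center lies in $\pi(D)'\cap pM_n(B)p=\C p$.

(3) Let $X\subset L^2T$ be irreducible of finite index, with row $\xi$. The partial isometry in the polar decomposition of $\xi$ is again an $X$-row, so it is a nonzero intertwiner $X\otimes_BL^2T\to L^2T$. Both bimodules are factorial, so $X\otimes_BL^2T\sim L^2T$.

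The property $X\otimes_BL^2T\preceq L^2T$ passes to tensor products, sums and subbimodules, and $L^2T$ is self-conjugate. The property therefore holds for $H$. As $L^2T$ is factorial and $H\neq0$, we get $H\otimes_BL^2T\sim L^2T$. It follows that $\Ind_B^TH\sim\Ind_B^TL^2B$, and Remark \ref{rem:Psi} gives
$$T*_B\Psi(B,H)\cong_TT*_B(B\otimes\cL)\cong_BT.\qedhere$$
\end{proof}

\begin{lem}\label{lem:embed}
Let $T$ be a stable $B$-algebra and let $D$ be a $B$-algebra with $L^2D\in\cC_T$. There is an embedding $D\to T$ which fixes $B$, and any two such embeddings are conjugate by a unitary in $B'\cap T$.
\end{lem}

\begin{proof}
The center of $D$ lies in $B'\cap D$, so it is finite dimensional. For a minimal central projection $z$, view $Y_z=L^2(Dz)$ as a $Dz$--$B$ bimodule. Let $Y,Y'$ be irreducible summands of $Y_z$. Then $X=\overline Y\otimes_{Dz}Y'$ embeds in $L^2(Dz)$, so $X\in\cC_T$, and $Y'$ embeds in $Y\otimes_BX$ by Frobenius reciprocity. By Lemma \ref{lem:stable}(3), $Y'\otimes_BL^2T\preceq Y\otimes_BL^2T$. Together with Lemma \ref{lem:stable}(2), this shows that $Y_z\otimes_BL^2T$ is factorial. Its subbimodules are therefore classified by their right dimension over the factor $T$.

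Let $\iota:D\to T$ be an embedding which fixes $B$. The map $d\otimes\xi\mapsto\iota(d)\xi$ from $Y_z\otimes_BL^2T$ onto $\iota(z)L^2T$ is bounded, because $Dz$ has a finite Pimsner--Popa basis over $B$. Thus $\iota(z)L^2T$ is isomorphic to a subbimodule of $Y_z\otimes_BL^2T$ of dimension $\tau(z)$. So any two embeddings give isomorphic $D$--$T$ bimodule structures on $L^2T$. They are then conjugate by a unitary of $T$, which commutes with $B$ since both embeddings fix $B$.

For existence, choose projections $e_z\in B'\cap T$ of trace $\tau(z)/[Dz:Bz]$, and put
$$V=\bigoplus_zY_z\otimes_Be_zL^2T.$$
The summands have right dimensions $\tau(z)$, which add up to $1$. As a $B$--$T$ bimodule, $V\preceq L^2T$. Since $B'\cap T$ is a factor, $V\cong L^2T$ as $B$--$T$ bimodules. Transporting the left action of $D$ gives an embedding which fixes $B$. It preserves the trace of each $z$, so it preserves the trace.
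\end{proof}

\begin{lem}\label{lem:absorb}
If $D$ is approximately $\cC$-finite, then $D*_B\cF(B,\cC)\cong_B\cF(B,\cC)$.
\end{lem}

\begin{proof}
By stability, $\cF=\cF(B,\cC)$ is the free product over $B$ of a copy $T_0$ of $\cF$ and algebras $B\otimes W^*(w_j)$, $j\ge1$, where the $w_j$ are Haar unitaries. Put $T_j=W^*(T_0,w_1,\dots,w_j)$ and $M=D*_B\cF$. The union of the $T_j$ is dense in $\cF$, and the union of the $D_j\vee T_j$ is dense in $M$. By Lemma \ref{lem:AAP}, it suffices to find for each $j$ an automorphism $\theta$ of $M$ which fixes $T_j$ pointwise and satisfies $D_j\subset\theta(\cF)$.

Lemma \ref{lem:embed} gives an embedding $\iota:D_j\to T_0$ which fixes $B$. Applied to the stable algebra $D*_BT_0$, it also gives a unitary $u\in B'\cap(D\vee T_0)$ with $u\iota(d)u^*=d$ for $d\in D_j$. Let $w=w_{j+1}$. We define two automorphisms of $M$.

Conjugating the free pair $(D,\cF)$ by $w^*\in B'\cap\cF$ shows that $w^*Dw$ and $\cF$ are free over $B$. They generate $M$. So there is an automorphism $\theta_1$ which fixes $\cF$ pointwise and sends $d\in D$ to $w^*dw$.

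Let $S$ be generated by $D$, $T_0$ and the $w_i$ with $i\ne j+1$, so that $M=S*_B(B\otimes W^*(w))$. The joint distribution of $w$ and $S$ is determined by two facts: $w$ is a unitary commuting with $B$, and
$$\tau(x_0w^{\epsilon_1}x_1\cdots w^{\epsilon_m}x_m)=0$$
whenever $m\ge1$, $\epsilon_i=\pm1$, $x_i\in S$, and $E_B(x_i)=0$ for those $0<i<m$ with $\epsilon_i\ne\epsilon_{i+1}$. Both facts hold for $wu$ as well, since $E_B(uxu^*)=E_B(x)$. So there is an automorphism $\theta_2$ which fixes $S$ pointwise and sends $w$ to $wu$.

The automorphism $\theta=\theta_1\theta_2$ fixes $T_j$ pointwise, and for $d\in D_j$,
$$\theta(w\iota(d)w^*)=\theta_1(wu\iota(d)u^*w^*)=\theta_1(wdw^*)=d.\qedhere$$
\end{proof}

To pass to a subcategory we need an algebra which plays the part of a Schreier transversal. It is a finite trace substitute for the semifinite algebras used in \cite{PS03,GJS11}.

\begin{lem}\label{lem:E}
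There is an approximately $\cC$-finite $B$-algebra $E$ such that $H_\cC\otimes_BL^2E\preceq L^2E$ as $B$--$E$ bimodules.
\end{lem}

\begin{proof}
Let $X_1,X_2,\dots$ be the irreducibles of $\cC$; the list may be finite. Let $R_1\subset R_2\subset\cdots$ be matrix algebras generating $R$. Choose nonzero projections $r_i\in\bigcup_kR_k$ so small that the $B$--$(B\otimes R)$ bimodule
$$V=\bigoplus_iX_i\otimes r_iL^2R$$
has finite right dimension. Let $E$ be the commutant of the right action. It is a $II_1$ factor containing $B$, and $L^2E=V\otimes_{B\otimes R}\overline V$. Since $V\sim H_\cC\otimes L^2R$, we have $H_\cC\otimes_BV\preceq V$. Hence $H_\cC\otimes_BL^2E\preceq L^2E$.

Choose $k_1<k_2<\cdots$ with $r_i\in R_{k_n}$ for $i\le n$. Let $f_n\in E$ be the projection onto the summands with $i\le n$, and put
$$E_n=\End_{B\otimes R_{k_n}}\Big(\bigoplus_{i\le n}X_i\otimes r_iL^2R_{k_n}\Big)\oplus B(1-f_n).$$
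Here the first summand consists of right module endomorphisms, and it sits in $f_nEf_n$ by extension of scalars from $R_{k_n}$ to $R$. The $E_n$ contain $B$, increase, and generate $E$. Each $L^2E_n$ is a finite sum of copies of $L^2B$ and of the $X_i\otimes_B\overline{X_j}$, so it lies in $\cC$.
\end{proof}

\begin{lem}\label{lem:Schreier}
If $E$ is as in Lemma \ref{lem:E} and $\cD\subset\cC$, then
$$\big(E*_B\cF(B,\cC)\big)_\cD\cong_BE_\cD*_B\cF(B,\cD).$$
\end{lem}

\begin{proof}
We have $E*_B\cF(B,\cC)=\Phi(E,K)$, where $K=\Ind_B^E(H_\cC\oplus\overline{H_\cC})^{\oplus\infty}$.

\emph{\underline{Step 1}}: $\Phi(E,K)_\cD=\Phi(E_\cD,K_\cD)$. As a $B$--$E$ bimodule, $K\preceq H_\cC\otimes_BL^2E\preceq L^2E$. Hence $K\cong\bigoplus_jg_jL^2E$ for some projections $g_j\in B'\cap E\subset E_\cD$. In these coordinates, $K_\cD=\bigoplus_jg_jL^2E_\cD$. Thus $K_\cD$ is a right $E_\cD$-module, on which the $E$-valued and $E_\cD$-valued inner products agree. It is $J$-invariant, so it is a symmetric $E_\cD$-bimodule.

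For $W=K^{\otimes_En}$ we have
$$(K\otimes_EW)_\cD=\Big(\bigoplus_jg_jW\Big)_\cD=\bigoplus_jg_jW_\cD .$$
By induction on $n$, this gives $(K^{\otimes_En})_\cD=(K_\cD)^{\otimes_{E_\cD}n}$. So the $\cD$-part of the Fock space of $K$ is the Fock space of $K_\cD$.

This subspace is invariant under $E_\cD$ and under $s(\xi)$ for bounded $\xi\in K_\cD$, and these operators act on it as the generators of $\Phi(E_\cD,K_\cD)$. It contains the separating vector $1$. The operators therefore generate a copy of $\Phi(E_\cD,K_\cD)$ whose $L^2$-space is $L^2(\Phi(E,K))_\cD$, as claimed.

\emph{\underline{Step 2}}: $K_\cD\sim\Ind_B^{E_\cD}H_\cD$. An $X$-row with entries in $E$ defines a bounded $B$--$E_\cD$ bimodule map $X\otimes_BL^2E_\cD\to L^2E$. As $X$ runs through $\cC$, the ranges of these maps span a dense subspace. Thus $L^2E\preceq H_\cC\otimes_BL^2E_\cD$ as $B$--$E_\cD$ bimodules. Using this relation on the right of $K$ and its conjugate on the left, we get $K\preceq\Ind_B^{E_\cD}H_\cC$ as $E_\cD$-bimodules. The reverse relation holds because $L^2E_\cD\subset L^2E$.

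Now take $\cD$-parts. If $X\notin\cD$ is irreducible and $Z,Z'\in\cD$, then $(Z\otimes_BX\otimes_BZ')_\cD=0$ by Frobenius reciprocity. Hence $(\Ind_B^{E_\cD}H_\cC)_\cD=\Ind_B^{E_\cD}H_\cD$, which proves Step 2.

Like $K$, the symmetric bimodule $K_\cD$ has the form $(K_0\oplus\overline{K_0})^{\oplus\infty}$ with the flip. So $\Phi(E_\cD,K_\cD)\cong_B\Psi(E_\cD,\Ind_B^{E_\cD}H_\cD)=E_\cD*_B\cF(B,\cD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Part (1) is Lemma \ref{lem:absorb}.

(2) Applying (1) to $B\otimes R$, we may write $\cF=\Psi(B\otimes R,\,H_\cC\otimes L^2R\otimes L^2R)$. Since $B'\cap\cF$ is a factor, we may assume $r\in R$. By Remark \ref{rem:Psi}(3),
$$r\cF r=\Psi\big(B\otimes rRr,\ H_\cC\otimes rL^2R\otimes(L^2R)r\big).$$
Now $rRr\cong R$, and $rL^2R\otimes(L^2R)r\sim L^2(rRr)\otimes L^2(rRr)$. Hence $r\cF r\cong_B\cF$.

(3) Put $H=L^2B\otimes_PL^2B$. For $X,Y\in\cC$ we have $X\otimes_PY=X\otimes_BH\otimes_BY\in\cC$. So $\cC_P$ is a category over $P$, and it contains $L^2B$. Moreover, $\Ind_P^BX=H\otimes_BX\otimes_BH$ lies in $\cC$, and it contains $X$ because $H$ contains $L^2B$. Thus $\Ind_P^BH_{\cC_P}\sim H_\cC$. Applying (1) over $P$, we obtain
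$$\cF\cong_BB*_P\cF(P,\cC_P)\cong_P\cF(P,\cC_P).$$

(4) Let $E$ and $E_n$ be as in Lemma \ref{lem:E}. The projection onto the $\cD$-part commutes with the expectations onto the $E_n$. So the $(E_n)_\cD$ generate $E_\cD$, which is therefore approximately $\cD$-finite. By Lemma \ref{lem:Schreier} and two applications of (1),
$$\cF_\cD\cong_B(E*_B\cF)_\cD\cong_BE_\cD*_B\cF(B,\cD)\cong_B\cF(B,\cD).\qedhere$$
\end{proof}

\section{The GJS construction in arbitrary depth}\label{sec:GJS}

Let $P\subset B$ be an extremal subfactor of index $\delta^2>1$, with a tunnel $B=B_0\supset P=B_{-1}\supset B_{-2}\supset\cdots$. Put $H=L^2B\otimes_PL^2B$, and let $\cC$ be the category generated by $H$. Let $\cP$ be the planar algebra of $B\subset\langle B,e_P\rangle$. Every subfactor planar algebra with $\delta>1$ arises in this way, by \cite{Pop95} and a downward basic construction.

We use the bimodule description of $\cP$ \cite{Jon99,Bis97}. Unshaded regions carry $B$, shaded regions carry $P$, a string is ${}_BL^2B_P$ or its conjugate, and $\cP^+_n$ is the space of $B$-central vectors in $H^{\otimes_Bn}$. The two kinds of cap are
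\begin{equation}\label{eq:caps}
H\to L^2B,\quad b\otimes b'\mapsto\delta^{-1/2}bb',\qquad\text{and}\qquad L^2B\to L^2P,\quad b\mapsto\delta^{1/2}E_P(b).
\end{equation}

Following Popa \cite{Pop93}, we set
$$\cM(Q)=B*_P(P\otimes Q).$$
Let $Q_\delta$ be generated by a free Poisson element $a$ with free cumulants $\kappa_m=\delta^{m/2-1}$. Its rate is $1/\delta<1$, so $Q_\delta\cong L(\Z)\oplus\C$, where the first summand has trace $1/\delta$. The next lemma is a variant of the free probability models in \cite{GJS10,GJS11}.

\begin{lem}\label{lem:dict}
The GJS tower of $\cP$ is isomorphic to the tower $(B_{-k}'\cap\cM(Q_\delta))_{k\ge0}$.
\end{lem}

\begin{proof}
The bounded vectors of $H^{\otimes_Bn}$ form the algebraic tensor product $B^{\otimes_P(n+1)}$. The direct sum of these spaces is the tensor algebra of $B\otimes_PB$ over $B$. The formula
$$\omega(b_0\otimes\cdots\otimes b_n)=b_0ab_1a\cdots ab_n$$
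defines a $*$-homomorphism from it onto a dense subalgebra of $\cM(Q_\delta)$.

Since $a$ is free from $B$ over $P$, its $B$-valued cumulants are
$$\kappa^B_m(ab_1,\dots,ab_{m-1},a)=\kappa_mE_P(b_1)\cdots E_P(b_{m-1});$$
see \cite[Section 3]{NSS02}. Noncrossing partitions of $n$ points correspond to Temperley--Lieb pairings of $2n$ points, with the blocks becoming the shaded regions. A block of size $m$ is bounded by one cap of the first kind in \eqref{eq:caps} and $m-1$ caps of the second kind. These contribute the scalar $\delta^{-1/2}\delta^{(m-1)/2}=\kappa_m$. By the moment--cumulant formula, $E_B\circ\omega$ is the sum over all Temperley--Lieb pairings.

Let $X_k$ be $L^2B$ viewed as a $B$--$B_{-k}$ bimodule. Up to the Morita equivalence of $B_{-k}$ with $B$ or $P$, it is the bimodule of $k$ parallel strings. Frobenius reciprocity gives
$$\cP^+_{n+k}=\Hom_{B-B_{-k}}(X_k,H^{\otimes_Bn}\otimes_BX_k).$$
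Evaluation at $1$ identifies this space with the $B_{-k}$-central vectors of $H^{\otimes_Bn}$, all of which are bounded. Under this identification, $\wedge_k$ and reflection become the product and involution of the tensor algebra. Adding a string at the bottom becomes the inclusion of the $B_{-k}$-central vectors in the $B_{-k-1}$-central vectors. By extremality, closing the $k$ strings and multiplying by $\delta^{-k}$ gives $\tau$ on $B_{-k}'\cap B$.

Thus $\omega$ restricts to compatible trace preserving $*$-homomorphisms $Gr_k(\cP)\to B_{-k}'\cap\cM(Q_\delta)$. On each $H^{\otimes_Bn}$, the map $\omega$ is a bounded bimodule map into $L^2\cM(Q_\delta)$, so it commutes with the projections onto the $B_{-k}$-central vectors. The homomorphisms therefore have dense range, and they extend to isomorphisms.
\end{proof}

Suppose $M_0$ is a $P$-algebra and $q\in P'\cap M_0$ is a nonzero projection. We write
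$$M_0[q,Q]=M_0*_{Pq\oplus P(1-q)}\big((Pq\otimes Q)\oplus P(1-q)\big)$$
for the result of freely adjoining a copy of $Q$ under $q$. The next lemma holds for any $II_1$ factor $P$. It is the only place where we use Theorem \ref{thm:OAI}.

\begin{lem}\label{lem:corner}
Let $M=M_0[q,Q]$, where $Q$ is $L(\Z)$ or a $II_1$ factor. Suppose that $q$ is not minimal in $P'\cap M_0$ and has central support $1$ in $P'\cap M$. Then $M\cong_{M_0}M*_P(P\otimes\cL)$.
\end{lem}

\begin{proof}
Write $q=q_1+q_2$ with nonzero projections $q_i\in P'\cap M_0$, and let $\C^2=\C q_1\oplus\C q_2$. By transitivity of amalgamated free products,
$$M_0[q,Q]=M_0*_{P\otimes(\C^2\oplus\C)}\big(P\otimes((\C^2*Q)\oplus\C)\big).$$
Over $M_0$, this algebra depends only on the inclusion $\C^2\subset\C^2*Q$.

We claim that $\C^2*Q$ and $\C^2*Q*\cL$ are isomorphic factors. If $Q=L(\Z)$, both are $\cL$ by Remark \ref{rem:Dyk} and Theorem \ref{thm:OAI}. If $Q$ is a $II_1$ factor, write $Q=M_n(\C)\otimes Q_0$ with $n$ large. By the same results, both algebras are $M_n(\C)\otimes(\cL*Q_0)$. After composing with an inner automorphism, the isomorphism fixes $\C^2$. Therefore
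$$M\cong_{M_0}M_0[q,Q*\cL]=M[q,\cL]=\Psi\big(M,(L^2M)q\otimes_PqL^2M\big).$$
The assumption on the central support says that $qL^2M\sim L^2M$ as $P$--$M$ bimodules. So the last algebra is isomorphic over $M$ to $\Psi(M,\Ind_P^ML^2P)=M*_P(P\otimes\cL)$.
\end{proof}

\begin{thm}\label{thm:model}
Let $Q$ be $Q_\delta$, $L(\Z)$, or a $II_1$ factor with $Q*\cL\cong\cL$. Then $\cM(Q)\cong_B\cF(B,\cC)$. Consequently, the towers $(B_{-k}'\cap\cM(Q))_k$ and $(B_{-k}'\cap\cF(B,\cC))_k$ are isomorphic to the GJS tower of $\cP$.
\end{thm}

\begin{proof}
In the first two cases, write $Q=L(\Z)\oplus Q_1$, where the unit $q$ of the first summand has trace $1/\delta$. Then $\cM(Q)=M_0[q,L(\Z)]$ with $M_0=\cM(\C q\oplus Q_1)$. The projection $q$ lies in $P'\cap\cM(Q_\delta)\subset P'\cap\cM(Q)$, and the smaller algebra is the factor $A_1$ by Lemma \ref{lem:dict}.

In the third case, write $Q=M_2(\C)\otimes Q_1$ and let $q$ be a minimal projection of $M_2(\C)$. Then $\cM(Q)=M_0[q,Q_1]$ with $M_0=\cM(M_2(\C))$. In every case $q$ lies in a unital subfactor of $P'\cap\cM(Q)$, so its central support there is $1$.

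Next we check that $q$ is not minimal in $P'\cap M_0$. Let $(m_i)$ be a Pimsner--Popa basis of $B\ominus P$ over $P$. Since $\sum_im_ie_Pm_i^*=1-e_P$, the vector $\sum_im_i\otimes m_i^*\in H$ is nonzero and $P$-central. Hence
$$y=\sum_im_i\big(q-\tau(q)\big)m_i^*$$
is a nonzero element of $P'\cap M_0$. The element $qyq$ is a sum of reduced words of lengths $3$, $4$ and $5$, and its part of length $3$ is $\tau(q)^2y$. So $qyq$ is nonzero and has trace zero, and it is not a multiple of $q$.

Lemma \ref{lem:corner} and Remark \ref{rem:Dyk}(1) now give
$$\cM(Q)\cong_B\cM(Q*\cL)\cong_B\cM(\cL)=\Psi(B,H).$$
This algebra is stable, since $H$ contains $L^2B$, and its $L^2$-space generates $\cC$. By Lemma \ref{lem:stable}(3), it is isomorphic over $B$ to $\Psi(B,H\oplus H_\cC)\cong_B\cF(B,\cC)$. The statement about towers follows from Lemma \ref{lem:dict}.
\end{proof}

In the next lemma, $B$ is any $II_1$ factor and $\cC$ is any category over it.

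\begin{lem}\label{lem:commutants}
Let $P_1\subset P_0\subset B$ be factors such that $P_1\subset B$ is extremal of finite index and $L^2B\otimes_{P_1}L^2B\in\cC$. Put $\cF=\cF(B,\cC)$. Then $P_0'\cap\cF\subset P_1'\cap\cF$ is a GJS subfactor, and both algebras are isomorphic to $\cL$.
\end{lem}

\begin{proof}
The bimodule $L^2B\otimes_{P_0}L^2B$ embeds in $L^2B\otimes_{P_1}L^2B$. By Theorem \ref{thm:F}(3), we may identify $\cF$ with $\cF(P_0,\cC_{P_0})$ over $P_0$. The bimodule $H_0=L^2P_0\otimes_{P_1}L^2P_0$ belongs to $\cC_{P_0}$. Let $\cD$ be the category that it generates.

If $x\in P_1'\cap\cF$, then $b\otimes b'\mapsto bxb'$ is a bounded $P_0$-bimodule map $H_0\to L^2\cF$, so $x\in\cF_\cD$. Both relative commutants can therefore be computed in $\cF_\cD$. By Theorem \ref{thm:F}(4), this algebra is isomorphic over $P_0$ to $\cF(P_0,\cD)$.

If $P_1\neq P_0$, then Theorem \ref{thm:model}, applied to the extremal subfactor $P_1\subset P_0$, shows that the inclusion is a GJS subfactor. If $P_1=P_0$, then $\cF(P_0,\cD)=P_0\otimes\cL$, so $P_0'\cap\cF\cong\cL$. This last case, applied to each of $P_0$ and $P_1$, proves the final assertion.
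\end{proof}

\begin{thm}\label{thm:main}
Let $(A_k)$ be the GJS tower of a subfactor planar algebra with $\delta>1$. Let $i\le j$, let $0\ne p\in A_i'\cap A_j$ be a projection, and let $A_ip\subset N\subset M\subset pA_jp$ be factors. Then $N\cong M\cong L(\F_\infty)$, and $N\subset M$ and all of its amplifications are isomorphic to the GJS subfactor of the planar algebra of $N\subset M$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:model}, we may take $A_k=B_{-k}'\cap\cF$ with $\cF=\cF(B,\cC)$. Lemma \ref{lem:stable}(1) gives $A_0'\cap\cF=B$.

\emph{\underline{Step 1}}: \emph{If $0\neq e\in A_0'\cap A_k$ is a projection, then $A_0e\subset eA_ke$ is a GJS subfactor.} We have $e\in B_{-k}'\cap B$. By Remark \ref{rem:Psi}(3), $e\cF e=\cF(eBe,e\cC e)$. In this algebra, the relative commutants of $eBe$ and $B_{-k}e$ are $A_0e$ and $eA_ke$. The inclusion $B_{-k}e\subset eBe$ is extremal, and $L^2(eBe)\otimes_{B_{-k}e}L^2(eBe)$ embeds in
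$$e(L^2B\otimes_{B_{-k}}L^2B)e\cong eH^{\otimes_Bk}e\in e\cC e.$$
So Lemma \ref{lem:commutants} applies.

\emph{\underline{Step 2}}: \emph{If $A_0\subset N_0\subset N_1\subset A_1$ are factors, then $N_0\subset N_1$ is a GJS subfactor and $N_0\cong N_1\cong\cL$.} For $l=0,1$ put $P_l=N_l'\cap\cF$, so that $P\subset P_1\subset P_0\subset B$. The Jones projection $e_l$ of $N_l\subset A_1$ lies in $\langle A_1,e_{A_0}\rangle=A_2\subset\cF$, and $\{e_l\}'\cap A_1=N_l$. In particular $e_l\in P_l$, so
$$N_l\subset P_l'\cap\cF\subset\{e_l\}'\cap P'\cap\cF=N_l.$$
Thus $N_l=P_l'\cap\cF$, and $Z(P_l)=P_l\cap N_l=Z(N_l)=\C$. Lemma \ref{lem:commutants} applies again.

Steps 1 and 2 hold for every GJS subfactor, so they can be iterated. Step 1 shows that $A_0\subset A_j$ is a GJS subfactor. Step 2 then gives the same for $A_i\subset A_j$, Step 1 for $A_ip\subset pA_jp$, and Step 2 for $N\subset M$. So $N\cong M\cong\cL$, and $N\subset M$ is the GJS subfactor of some planar algebra. By \cite{GJS10}, that planar algebra is the planar algebra of $N\subset M$.

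Finally, if $r\in A_0$ is a nonzero projection, then Theorem \ref{thm:F}(2) gives an isomorphism of towers $(rA_kr)_k\cong(A_k)_k$. Hence every GJS subfactor is isomorphic to its amplification by any $t\le1$, and therefore by any $t>0$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:model} give parts (1) and (2) of the corollary in the introduction. It remains to prove part (3).

\begin{cor}
If $2\le n\le\infty$ and $\Lambda<\F_n$ has finite index, then $L(\Lambda)\subset L(\F_n)$ is a GJS subfactor.
\end{cor}

\begin{proof}
Let $\Lambda_0$ be the normal core of $\Lambda$, and let the finite group $G=\F_n/\Lambda_0$ act outerly on $B=R$. Let $\cC$ be the category generated by $L^2(B\rtimes G)\cong L^2B\otimes_{B^G}L^2B$, and put $T=B\rtimes\F_n$. For every subgroup $G_0<G$ we have $(B^{G_0})'\cap(B\rtimes G)=\C[G_0]$. Comparing Fourier coefficients gives
$$(B^{\Lambda/\Lambda_0})'\cap T=L(\Lambda),\qquad(B^G)'\cap T=L(\F_n).$$
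By Lemma \ref{lem:commutants}, it is enough to show that $T\cong_B\cF(B,\cC)$.

The algebra $T$ is the free product over $B$ of the algebras $T_i=W^*(B,u_i)$, where the $u_i$ are the free generators. Let $m_i$ be the order of $u_i$ in $G$. Then $u_i^{m_i}$ is central in $T_i$. Dividing $u_i$ by a Borel $m_i$-th root of $u_i^{m_i}$ gives a unitary $v_i$ with $v_i^{m_i}=1$. We obtain $T_i=D_i\otimes L(\Z)$, where $D_i=W^*(B,v_i)=B\rtimes\Z/m_i\Z$ is a factor. In particular, $T_i$ is approximately $\cC$-finite.

Let $M_0$ be generated by $D_1$ and the $T_i$ with $i\ge2$, so that $T=M_0*_{D_1}(D_1\otimes L(\Z))$. Put $u=u_2^{m_2}$. By freeness, $u$ generates a copy of the $D_1$-bimodule $X=L^2D_1\otimes_BL^2D_1$, and $\sum_{l=1}^{m_1}v_1^luv_1^{-l}$ is a nonscalar element of $D_1'\cap M_0$. Lemma \ref{lem:corner} with $q=1$ shows that $T$ is a stable $D_1$-algebra. By Lemma \ref{lem:stable}(3) over $D_1$,
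$$T\cong_{D_1}T*_{D_1}\Psi(D_1,X)=T*_B(B\otimes\cL).$$
So $T$ is a stable $B$-algebra, and the same lemma gives $T\cong_BT*_B\cF(B,\cC)$. Write $\cF(B,\cC)$ as its own infinite free power, and use Theorem \ref{thm:F}(1) to absorb each $T_i$ into a separate copy.
\end{proof}

\begin{rem}\label{rem:open}
Not every extremal inclusion of $\cL$ in itself is a GJS subfactor. For an automorphism $\alpha$ of $\cL$ whose nonzero powers are all outer, consider the diagonal subfactor $\{\mathrm{diag}(x,\alpha(x)):x\in\cL\}\subset M_2(\cL)$. Its planar algebra does not depend on $\alpha$, while the subfactor remembers $\alpha^{\pm1}$ up to conjugacy in $\mathrm{Out}(\cL)$. The free shift generates a discrete subgroup of $\mathrm{Out}(\cL)$, and an irrational rotation of the generators does not; compare \cite{Phi76}.

These examples have infinite depth. We do not know whether every finite depth inclusion $N\subset M$ with $N\cong M\cong L(\F_\infty)$ is a GJS subfactor, even at index $2$.
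\end{rem}

\end{document}
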